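\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cl}{\mathrm{cl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Growth rates and the algebraicity problem]
{The growth rates of Donaldson--Thomas invariants\\
and the algebraicity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected quivers with at least three vertices whose
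Donaldson--Thomas series along every ray is algebraic for every generic
stability. They are exactly the Dynkin and extended Dynkin quivers.
For a wild nonsymmetric quiver we show that, near the canonical stability,
the exponential growth rate of the invariants increases strictly along the
reversed attractor flow and jumps on a dense set. Consequently, outside a
countable set on each such flow line, the growth rate is a transcendental
number and the series satisfies no algebraic differential equation.
Such series also occur in the cluster scattering diagram of every connected
quiver of infinite mutation type.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{KS1}, Kontsevich and Soibelman proposed an algebraic function as the
generating series of the Donaldson--Thomas (DT) invariants of a Kronecker
quiver on the diagonal, and Reineke proved their formula \cite{R2}.
Further algebraic equations were derived from spectral networks
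\cite{GLMMN,M}, and Mainiero \cite{M}, following an observation of Kontsevich
and Soibelman, put forward algebraicity as a general feature of such series.
For quivers, the question is the following.

\begin{prob}\label{prob:alg}
Let $Q$ be a quiver with vertex set $I$ and Euler form $\chi$, and let
$\gamma\in\bN^I$ be primitive. Let $\theta:\bZ^I\to\bR$ be a \emph{generic}
stability for $\gamma$, that is, $\ker\theta=\bZ\gamma$. Let
$\Omega_\theta(n\gamma)\geq0$ be the unsigned DT invariants, and put
\begin{gather}
\label{eq:T}
T_{\theta,\gamma}(t)=\prod_{n\geq1}
(1-\epsilon_nt^n)^{-\epsilon_n n\Omega_\theta(n\gamma)},
\qquad \epsilon_n=(-1)^{n\chi(\gamma,\gamma)},\\
\label{eq:R}
R_{\theta,\gamma}=\limsup_{n\to\infty}\Omega_\theta(n\gamma)^{1/n}.
\end{gather}
For which $Q$ are all the series $T_{\theta,\gamma}$ algebraic over $\bQ(t)$?
For which $Q$ are all the growth rates $R_{\theta,\gamma}$ algebraic numbers?
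\end{prob}

\begin{rem}
The series \eqref{eq:T} is the one considered in \cite{M}, where it is shown
that its algebraicity implies that of the growth rate. The latter was
conjectured for Kronecker quivers by C\'ordova and Shao \cite{CS}.
The case of rank two is the subject of the recent preprints \cite{T,X}.
More on the history is given in Section \ref{subsec:rel}.
\end{rem}

\begin{rem}
Problem \ref{prob:alg} concerns one ray at a generic stability. One can also
ask about the product over all the rays annihilated by a rational stability,
which is a series in several variables. We make no claim about that question.
\end{rem}

We solve Problem \ref{prob:alg} for all connected quivers with at least three
vertices, with loops and oriented cycles allowed (Theorem \ref{thm:class}):
\emph{The series are all algebraic if and only if $Q$ is Dynkin or extended
Dynkin. The growth rates are all algebraic if and only if $Q$ is Dynkin,
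extended Dynkin, or symmetric.} In particular, both properties fail for every
connected wild acyclic quiver other than the Kronecker quivers.

The reason is a discontinuity of the growth rate. Suppose that two walls cross
the wall of $\gamma$ at one point, one from each side. A state of charge
$n\gamma$ can then bind about $\varepsilon n$ particles from each of them.
This increases the logarithm of the number of states by a multiple of
$n\varepsilon\log(1/\varepsilon)$, while the charge increases only by a
multiple of $n\varepsilon$. So the growth rate jumps
(Proposition \ref{prop:jump}). For a wild nonsymmetric quiver such crossings
are dense, and there are uncountably many different growth rates on the single
ray $\gamma$ (Theorem \ref{thm:wild}). All but countably many of the
corresponding series are differentially transcendental. For a symmetric quiver
there is no wall-crossing, and transcendence follows instead from Lagrange
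inversion (Proposition \ref{prop:sym}).

Apart from the density of the crossings and an exponential upper bound, the
argument uses only wall-crossing and positivity. It therefore also applies to
cluster scattering diagrams, where it gives differentially transcendental wall
functions for every connected quiver of infinite mutation type
(Theorem \ref{thm:cluster}).

\section{Positive words}

\subsection{Positive words}
In this section $\Lambda$ is an oriented lattice of rank two, with determinant
form $\det$. Let $\Lambda^+$ be the set of nonzero lattice points in a closed,
strictly convex rational cone. We fix an integral linear form, called the
degree, which is positive on $\Lambda^+$. For $d\in\Lambda^+$ we write
$d=\ind(d)\,\bar d$ with $\bar d$ primitive and $\ind(d)>0$.
The \emph{letter} $w_d$ is the automorphism
\begin{equation}
w_d:x^e\longmapsto x^e(1+x^d)^{\det(\bar d,e)}
\end{equation}
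of $\bQ[\Lambda]$, completed along $\Lambda^+$. For the Poisson bracket
$[x^d,x^e]=\det(d,e)x^{d+e}$, it is the exponential of the Hamiltonian
derivation of
\begin{equation}\label{eq:ham}
\frac{1}{\ind(d)}\sum_{k\geq1}\frac{(-1)^{k-1}}{k^2}x^{kd}.
\end{equation}

\begin{defn}
A \emph{positive word} is a linearly ordered product of letters, with finitely
many letters of each degree. Its \emph{exponent} $c(d)$ is the number of
occurrences of $w_d$. The word is \emph{ordered} if $\det(d,e)\leq0$ whenever
$w_d$ stands to the left of $w_e$. It is \emph{anti-ordered} if the opposite
inequality always holds.
\end{defn}

Letters on the same ray commute. The exponents of an ordered word are
determined by its product, as one sees from \eqref{eq:ham} by induction on the
degree. We use two known results.

\begin{thm}\label{thm:known}
(i) {\rm\cite[Proposition C.13]{GHKK}}
If $\det(\alpha,\beta)>0$, there is an identity
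\begin{equation}\label{eq:swap}
w_\alpha w_\beta
=w_\beta\Bigl(\prod_{i,j\geq1}w_{i\alpha+j\beta}^{\,c_{ij}}\Bigr)w_\alpha,
\qquad c_{ij}\in\bN,
\end{equation}
whose right side is ordered.

(ii) {\rm\cite[Section 4.7]{GP}, \cite[Theorem 1]{GL}}
If $\det(\alpha,\beta)=1$ and $m\geq3$, the ordered form of
$w_\alpha^mw_\beta^m$ contains $w_{i\alpha+j\beta}$ for all $i,j\geq1$ with
$i^2+j^2<mij$.
\end{thm}

\begin{lem}\label{lem:sort}
Every positive word equals an ordered positive word. If some letters of the
given word are deleted, no exponent of the ordered form increases.
\end{lem}

\begin{proof}
Discard the letters whose degree exceeds a fixed bound, and apply
\eqref{eq:swap} to adjacent letters as long as possible. We identify the outer
letters on the right of \eqref{eq:swap} with the two on the left. Then two
given letters are exchanged at most once, and every new letter comes from an
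exchange of two letters of smaller degree. By induction on the degree, only
finitely many letters ever appear. So the process stops at an ordered word.

Now mark the letters to be deleted. Whenever an exchange involves a marked
letter, mark all the letters it creates. Erasing the marked letters at every
stage gives a sorting of the smaller word. This proves the second assertion.
\end{proof}

\subsection{The jump of the growth rate}
The next lemma is the semi-primitive wall-crossing formula of \cite{DM}.

\begin{lem}\label{lem:halo}
Let $\det(\alpha,\beta)>0$ and $i\geq1$. The exponent of $i\alpha+\beta$ in the
ordered form of $w_\alpha w_\beta^c$, and the exponent of $\alpha+i\beta$ in
the ordered form of $w_\alpha^cw_\beta$, are respectively
\begin{equation}
c\,\frac{\ind(i\alpha+\beta)}{\ind(\beta)}
\binom{\det(\bar\alpha,\beta)}{i},
\qquad
c\,\frac{\ind(\alpha+i\beta)}{\ind(\alpha)}
\binom{\det(\alpha,\bar\beta)}{i}.
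\end{equation}
\end{lem}

\begin{proof}
To first order in $x^\beta$, the Hamiltonian of
$w_\alpha w_\beta^cw_\alpha^{-1}$ is
\[
\frac{c}{\ind(\beta)}\,x^\beta(1+x^\alpha)^{\det(\bar\alpha,\beta)},
\]
and the letters $w_{i\alpha+\beta}$ commute with one another. Comparison with
\eqref{eq:ham} gives the first formula. For the second, expand
$w_\beta^{-1}w_\alpha^cw_\beta$ to first order in $x^\alpha$.
\end{proof}

\begin{prop}[Jump]\label{prop:jump}
Let $c_-$ be the exponents of an anti-ordered positive word, and $c_+$ those of
its ordered form. For a primitive $\gamma\in\Lambda^+$, put
$R_\pm=\limsup_n c_\pm(n\gamma)^{1/n}$. Suppose that there are
$\alpha,\alpha'\in\Lambda^+$ with
\begin{equation}\label{eq:twosided}
c_-(\alpha)>0,\quad c_-(\alpha')>0,\quad
\det(\alpha,\gamma)>0,\quad \det(\gamma,\alpha')>0.
\end{equation}
If $1\leq R_-<\infty$, then $R_+>R_-$.
\end{prop}

\begin{proof}
Since the cone is strictly convex, $\det(\alpha,\alpha')>0$, and there are
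positive integers $p,p',k$ with $p\alpha+p'\alpha'=k\gamma$. We claim that
\begin{equation}\label{eq:gain}
c_+((n+jk)\gamma)\geq\binom{n}{jp}\,c_-(n\gamma)
\qquad\text{if } j\geq1\text{ and } jp,\,jp'\leq n.
\end{equation}
By Lemma \ref{lem:sort}, it suffices to consider the subword
$w_\alpha w_{n\gamma}^cw_{\alpha'}$ with $c=c_-(n\gamma)$.
Put $\beta=n\gamma+jp\alpha$. By Lemma \ref{lem:halo}, the ordered form of
$w_\alpha w_{n\gamma}^c$ contains $w_\beta^{c'}$, where
\[
\frac{c'}{\ind(\beta)}\geq\frac cn\binom{n}{jp}.
\]
Delete its other letters, so that $w_\beta^{c'}w_{\alpha'}$ remains. We have
$\det(\beta,\bar\alpha')\geq n\geq jp'$ and
$\beta+jp'\alpha'=(n+jk)\gamma$. By Lemma \ref{lem:halo} again, the exponent of
this vector is at least $(n+jk)c'/\ind(\beta)$. This proves \eqref{eq:gain}.

Fix a small $\varepsilon>0$ and take $j=\lfloor\varepsilon n\rfloor$. Let
$n\to\infty$ along a sequence on which $c_-(n\gamma)^{1/n}\to R_-$. Using
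$\binom nl\geq(n/l)^l$, we obtain
\begin{equation}
(1+k\varepsilon)\log R_+\geq\log R_-+p\varepsilon\log\frac1{p\varepsilon}.
\end{equation}
When $\varepsilon$ is small enough, the right side exceeds
$(1+k\varepsilon)\log R_-$.
\end{proof}

\section{Positive scattering diagrams}

\subsection{Positive scattering diagrams}
Let $I$ be a finite set, and let $\{\cdot,\cdot\}$ be an integral
skew-symmetric form on $\bZ^I$, whose standard basis is $(e_i)$. Put
$N^+=\bN^I\setminus\{0\}$ and $|d|=\sum_id_i$. A \emph{stability} is a real
linear form $\theta$ on $\bZ^I$, and $d^\perp$ is the space of stabilities
vanishing on $d$. The \emph{canonical stability} of $d$ is
\begin{equation}
\theta_d=\{\cdot,d\}\in d^\perp .
\end{equation}
Let $d^\perp_\reg$ be the set of $\theta\in d^\perp$ such that
$\theta(e)\neq0$ for every $e\in N^+$ with $|e|\leq|d|$ which is not
proportional to $d$.

We call $\theta$ a \emph{joint} if $\Lambda=\ker\theta\subset\bZ^I$ has rank
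two and the form does not vanish on it. We then put
$\Lambda^+=\Lambda\cap N^+$, and orient $\Lambda$ so that the form equals
$\nu\det$ with a positive integer $\nu$.

\begin{defn}\label{def:sd}
A \emph{positive scattering diagram} assigns to each $d\in N^+$ a locally
constant function $\theta\mapsto c_\theta(d)\in\bN$ on $d^\perp_\reg$, subject
to the following condition.

(Wall-crossing): At a joint $\theta$, put
\begin{equation}
c_\pm(d)=\lim_{\varepsilon\downarrow0}c_{\theta\pm\varepsilon\theta_d}(d),
\qquad d\in\Lambda^+.
\end{equation}
Then the anti-ordered word with exponents $\nu c_-$ equals the ordered word
with exponents $\nu c_+$.
\end{defn}

This is the part of the formalism of \cite{KS2,GHKK,B} that we need. For a
primitive $\gamma$ and a generic $\theta\in\gamma^\perp$, the \emph{wall
function} and its \emph{growth rate} are
\begin{equation}\label{eq:TR}
T_{\theta,\gamma}(t)=\prod_{n\geq1}(1+t^n)^{c_\theta(n\gamma)},
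\qquad
R_{\theta,\gamma}=\limsup_{n\to\infty}c_\theta(n\gamma)^{1/n}.
\end{equation}
The agreement with \eqref{eq:T} and \eqref{eq:R} is explained in
Section \ref{subsec:DT}.

\subsection{Flow lines}
Let $\gamma$ be primitive with $\theta_\gamma\neq0$. A \emph{flow line} is a
line
\begin{equation}
\theta(\tau)=\theta(0)+\tau\theta_\gamma\in\gamma^\perp,\qquad\tau\in\bR,
\end{equation}
which contains a generic stability. The attractor flow runs in the direction of
decreasing $\tau$.

\begin{lem}\label{lem:flow}
The nongeneric points of a flow line form a countable set, and each of them is
a joint. They are dense in the line if $|I|\geq3$. Each function
$\tau\mapsto c_{\theta(\tau)}(n\gamma)$ is nondecreasing.
\end{lem}

\begin{proof}
We may assume that $\theta=\theta(0)$ is generic. The nongeneric parameters are
the numbers $-\theta(d)/\theta_\gamma(d)$ with $d\in\bZ^I$ and
$\theta_\gamma(d)\neq0$. At such a parameter, the kernel of the integral form
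$\theta_\gamma$ on $\ker\theta(\tau)$ is $\bZ\gamma$. Hence
$\ker\theta(\tau)$ has rank two and the skew form is nonzero on it.

If $|I|\geq3$, no multiple of $\theta_\gamma$ is generic. So $\theta$ and
$\theta_\gamma$ are linearly independent, and the above numbers are dense.

Finally, $c_{\theta(\tau)}(n\gamma)$ is a step function with finitely many
steps. At each step $c_+(n\gamma)\geq c_-(n\gamma)$, by Lemma \ref{lem:sort}
applied to the subword consisting of the letters $w_{n\gamma}$.
\end{proof}

\subsection{A criterion for transcendence}
A power series is \emph{differentially algebraic} if it satisfies a nontrivial
polynomial differential equation over $\bC(t)$, and \emph{differentially
transcendental} otherwise. The following argument goes back to Hurwitz
\cite{H}.

\begin{lem}\label{lem:count}
Only countably many series in $\bQ[[t]]$ are differentially algebraic.
\end{lem}

\begin{proof}
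Let $f$ be such a series, and put $D=t\,d/dt$. By linear algebra, $f$ satisfies
an equation $F(t,f,Df,\dots,D^rf)=0$ with
$0\neq F\in\bQ[t,y_0,\dots,y_r]$. Choose $F$ of least total degree in the
$y_i$. Then the series
$F_i=(\partial F/\partial y_i)(t,f,\dots,D^rf)$ are not all zero. Let $\mu$ be
the least of their orders, and consider the nonzero polynomial
$P(n)=\sum_i([t^\mu]F_i)\,n^i$.

If $f+at^n+\cdots$ is another solution, with $a\neq0$ and $n>\mu$, the
coefficient of $t^{n+\mu}$ in the equation gives $P(n)=0$. Thus $f$ is
determined by $F$ and finitely many of its own coefficients.
\end{proof}

We say that a joint on a flow line is \emph{two-sided} if \eqref{eq:twosided}
holds there for some $\alpha,\alpha'\in\Lambda^+$.

\begin{thm}\label{thm:crit}
Let $J$ be an open interval of a flow line. Suppose that
$1\leq R_{\theta,\gamma}<\infty$ at the generic points of $J$, and that the
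two-sided joints are dense in $J$. Then:

(i) $R_{\theta(\tau),\gamma}$ is strictly increasing on the generic points of
$J$, and it has a jump at every two-sided joint in $J$.

(ii) For all but countably many $\theta\in J$, the number $R_{\theta,\gamma}$
is transcendental and the series $T_{\theta,\gamma}$ is differentially
transcendental.
\end{thm}

\begin{proof}
Let $\tau'<\tau<\tau''$ be parameters in $J$, with $\theta(\tau')$ and
$\theta(\tau'')$ generic and $\theta(\tau)$ a two-sided joint. Define $R_\pm$
at this joint as in Proposition \ref{prop:jump}; the factor $\nu$ does not
affect them. By Lemma \ref{lem:flow},
\[
1\leq R_{\theta(\tau'),\gamma}\leq R_-\leq R_+
\leq R_{\theta(\tau''),\gamma}<\infty .
\]
Proposition \ref{prop:jump} gives $R_-<R_+$, which proves (i).

The series $T_{\theta,\gamma}$ determines its exponents, hence also
$R_{\theta,\gamma}$. So both $\theta\mapsto R_{\theta,\gamma}$ and
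$\theta\mapsto T_{\theta,\gamma}$ are injective on the generic points of $J$.
Now (ii) follows from Lemma \ref{lem:count} and the countability of the
algebraic numbers.
\end{proof}

\section{Quivers and the algebraicity problem}

In this section $Q$ is a connected quiver with $a_{ij}$ arrows from $i$ to
$j$. We put
\begin{gather}
\chi(d,e)=\sum_id_ie_i-\sum_{i,j}a_{ij}d_ie_j,\\
\{d,e\}=\chi(e,d)-\chi(d,e),\qquad (d,e)=\chi(d,e)+\chi(e,d).
\end{gather}
The quiver is \emph{symmetric} if $\{\cdot,\cdot\}=0$, and \emph{wild} if it is
neither Dynkin nor extended Dynkin.

\subsection{Donaldson--Thomas invariants}\label{subsec:DT}
A representation $V$ is $\theta$-semistable if $\theta(\dim V)=0$ and
$\theta(\dim V')\leq0$ for all subrepresentations $V'$. It is $\theta$-stable
if the inequality is strict for $0\neq V'\neq V$. Let $M_\theta(d)$ be the
moduli space of semistable representations of dimension $d$. For
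$\theta\in d^\perp_\reg$ we put
\begin{equation}
b_k(d)=\dim IH_c^{k+1-\chi(d,d)}(M_\theta(d)),
\qquad \Omega_\theta(d)=\sum_kb_k(d)
\end{equation}
if there is a stable representation of dimension $d$. In this case
$\dim M_\theta(d)=1-\chi(d,d)$ and $\Omega_\theta(d)\geq1$. Otherwise we put
$b_k(d)=\Omega_\theta(d)=0$.

In the quantum torus with product $x^d*x^e=v^{\{d,e\}}x^{d+e}$, the series
\begin{equation}\label{eq:A}
A=\sum_{d\in\bN^I}
\frac{v^{-\chi(d,d)}}{\prod_i\prod_{j=1}^{d_i}(1-v^{-2j})}\,x^d
\end{equation}
counts the points of the stack of representations over a field with $v^2$
elements, with the weight $v^{\chi(d,d)}$. Let $A_\theta$ be the same series
for the $\theta$-semistable representations. We recall three facts.

(a) The Harder--Narasimhan filtration factors $A$, and likewise $A_\theta$,
into semistable series, with quotients to the left of subobjects \cite{R1,B}.

(b) The coefficients of $A_\theta$, expanded in powers of $v^{-1}$, are
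nonnegative and at most those of $A$. This is the equivariant perfection of the
Harder--Narasimhan stratification \cite{Ki,FR}.

(c) If $\theta$ is generic for $\gamma$ and $t=x^\gamma$, then by
\cite[Theorem 1.1]{MR} (see also \cite{FR}),
\begin{equation}\label{eq:MR}
A_\theta=\prod_{n\geq1}\prod_{k\in\bZ}\prod_{j\geq0}
(1-\epsilon_nv^{k-2j-1}t^n)^{-\epsilon_nb_k(n\gamma)}.
\end{equation}

Since $(1-u)^{-1}=\prod_{j\geq0}(1+u^{2^j})$, the series \eqref{eq:T} has the
form \eqref{eq:TR}, with integer exponents satisfying
\begin{equation}\label{eq:cOmega}
n\Omega_\theta(n\gamma)\leq c_\theta(n\gamma)
\leq\sum_{k\mid n}k\Omega_\theta(k\gamma).
\end{equation}
Thus the two definitions of $R_{\theta,\gamma}$ agree whenever infinitely many
$\Omega_\theta(n\gamma)$ are nonzero. The function $c_\theta(d)$ extends to a
locally constant function on $d^\perp_\reg$.

\begin{prop}\label{prop:quiver}
The exponents $c_\theta(d)$ form a positive scattering diagram.
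\end{prop}

\begin{proof}
This is the wall-crossing formula of \cite{KS1}; we check the conventions.
Let $\theta$ be a joint. Each of the two orderings of the rays of $\Lambda^+$
gives a Harder--Narasimhan factorization of $A_\theta$. If subobjects $e$ with
$\{e,d\}>0$ destabilize objects of dimension $d$, the factorization is ordered,
and its factor on the ray of $d$ belongs to the stability
$\theta+\varepsilon\theta_d$. The other factorization is anti-ordered and
belongs to $\theta-\varepsilon\theta_d$.

By \eqref{eq:MR}, conjugation by the factor on a ray $\gamma$ becomes
$x^e\mapsto x^eT(x^\gamma)^{\{\gamma,e\}}$ at $v=1$, where $T$ is the
corresponding series \eqref{eq:T}. This is the automorphism
$\prod_nw_{n\gamma}^{\nu c_\pm(n\gamma)}$.
\end{proof}

\begin{prop}[Exponential bound]\label{prop:bound}
For every $\gamma$ and every generic $\theta$, we have
$R_{\theta,\gamma}<\infty$.
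\end{prop}

We prove Proposition \ref{prop:bound} in Appendix \ref{sec:app}.

\subsection{Stability near the canonical stability}
Consider the open cone
\begin{equation}
\cF=\{\,d\in\bR_{>0}^I\mid (d,e_i)<0\text{ for all } i\,\}.
\end{equation}
If $Q$ is wild, the matrix $C_{ij}=(e_i,e_j)$ has a negative eigenvalue. By the
Perron--Frobenius theorem its lowest eigenvector is positive, so $\cF$ is
nonempty. We write $\hat d=d/|d|$, and $\|\cdot\|$ for the maximum norm.

\begin{lem}\label{lem:stable}
For $\gamma\in\cF$ there is $\varepsilon>0$ with the following property. If
$d\in N^+$ and $\theta\in d^\perp$ satisfy
$\|\hat d-\hat\gamma\|<\varepsilon$ and
$\|\theta-\theta_{\hat\gamma}\|<\varepsilon$, then a general representation of
dimension $d$ is $\theta$-stable.
\end{lem}

\begin{proof}
Let $\beta\neq0,d$ be the dimension vector of a subrepresentation of a general
representation. A dimension count gives $\chi(\beta,d-\beta)\geq0$ \cite{S}.
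Therefore
\begin{equation}\label{eq:st1}
\theta_d(\beta)=\chi(d-\beta,\beta)-\chi(\beta,d-\beta)\leq(\beta,d-\beta).
\end{equation}
Put $u_i=\beta_i/d_i\in[0,1]$ and $\Delta=\max u_i-\min u_i$. For small
$\varepsilon$ we have $d\in\cF$, so $\chi(d,d)<0$. If all $u_i$ were equal to
$u$, we would get $\chi(\beta,d-\beta)=u(1-u)\chi(d,d)<0$. Hence $\Delta>0$.

We use the identity, familiar from Kac's study of the fundamental region
\cite{Kac},
\begin{equation}\label{eq:st2}
(\beta,d-\beta)=\sum_i(d,e_i)\,d_iu_i(1-u_i)
+\sum_{i<j}C_{ij}d_id_j(u_i-u_j)^2 .
\end{equation}
All its terms are nonpositive. As $Q$ is connected, there are adjacent vertices
$i\neq j$ with $|u_i-u_j|\geq\Delta/|I|$. For them,
\[
u_i(1-u_i)+u_j(1-u_j)+(u_i-u_j)^2=u_i+u_j-2u_iu_j\geq|u_i-u_j|.
\]
So \eqref{eq:st1} and \eqref{eq:st2} give
$\theta_{\hat d}(\beta)\leq-\kappa|d|\Delta$, with a constant $\kappa>0$ which
is uniform for $\hat d$ near $\hat\gamma$.

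The form $\eta=\theta-\theta_{\hat d}$ vanishes on $d$. Hence
\[
|\eta(\beta)|=\Bigl|\sum_i\eta(e_i)\,d_i\,(u_i-\min_ju_j)\Bigr|
\leq\|\eta\|\,|d|\,\Delta .
\]
For small $\varepsilon$ we have $\|\eta\|<\kappa$, and then $\theta(\beta)<0$.
\end{proof}

\subsection{Nonsymmetric quivers}

\begin{thm}\label{thm:wild}
Let $|I|\geq3$, and let $\gamma\in\cF$ be a primitive vector with
$\theta_\gamma\neq0$. On every flow line in $\gamma^\perp$ there is a parameter
$\tau_0$ such that the following holds for $\tau>\tau_0$.

(i) The growth rate $R_{\theta(\tau),\gamma}$ is strictly increasing on the
generic points. It has a jump at every nongeneric point, and these points are
dense.

(ii) For all but countably many $\tau$, the number $R_{\theta(\tau),\gamma}$ is
transcendental and the series $T_{\theta(\tau),\gamma}$ is differentially
transcendental.
\end{thm}

\begin{proof}
We have $\theta(\tau)/(\tau|\gamma|)\to\theta_{\hat\gamma}$ as
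$\tau\to\infty$. Choose $\tau_0>0$ so that Lemma \ref{lem:stable} applies to
these stabilities for all $\tau>\tau_0$.

At a generic point, the lemma gives $\Omega_{\theta(\tau)}(n\gamma)\geq1$ for
all $n$. With Proposition \ref{prop:bound} we get
$1\leq R_{\theta(\tau),\gamma}<\infty$.

A nongeneric point is a joint, by Lemma \ref{lem:flow}. All coordinates of
$\gamma$ are positive, so $\Lambda^+$ contains vectors $\alpha$ and $\alpha'$
on opposite sides of $\gamma$ whose directions are arbitrarily close to that of
$\gamma$. By Lemma \ref{lem:stable} there are $\theta(\tau)$-stable
representations of dimensions $\alpha$ and $\alpha'$. They remain stable under
small changes of the stability within $\alpha^\perp$ and $(\alpha')^\perp$,
respectively. By \eqref{eq:cOmega}, $c_-(\alpha)$ and $c_-(\alpha')$ are
positive. So the joint is two-sided.

The joints are dense by Lemma \ref{lem:flow}, and Theorem \ref{thm:crit}
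applies.
\end{proof}

Every wild nonsymmetric quiver has such vectors $\gamma$, since $\cF$ is open
and nonempty. If $Q$ is acyclic, every primitive $\gamma\in\cF$ qualifies,
because $\theta_\gamma$ is positive at a source.

\begin{exmp}
Let $Q$ have three arrows $1\to2$ and three arrows $2\to3$, and let
$\gamma=(1,1,1)$. Then $\gamma\in\cF$ and $\theta_\gamma=(3,0,-3)$. The
stability $(1,s,-1-s)$ is generic exactly when $s$ is irrational. On some
interval $0<s<s_0$, the growth rate of $\Omega_\theta(n,n,n)$ is a strictly
decreasing function of $s$ with a jump at every rational number.
\end{exmp}

\subsection{Symmetric quivers}
Let $Q$ be symmetric. The quantum torus is commutative. By (a), for generic
$\theta$ the series $\log A_\theta$ is the part of $\log A$ supported on the
ray $\gamma$. So $T_\gamma=T_{\theta,\gamma}$ is independent of $\theta$.

We use the following instance of multivariable Lagrange inversion.

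\begin{thm}[{\cite[Theorem 2.4]{KNT}}]\label{thm:lag}
Let $(Y_i)_{i\in I}$ be the power series with constant term $1$ which satisfy
$Y_i+x_i\prod_jY_j^{G_{ij}}=1$. If all $d_i$ are positive, then
\begin{equation}
[x^d]\prod_iY_i^{\mu_i}
=\det\bigl(\delta_{ij}P_j+G_{ij}d_j\bigr)
\prod_i\frac1{d_i}\binom{P_i+d_i-1}{d_i-1},
\end{equation}
where $P_i=-\mu_i-\sum_jd_jG_{ji}$.
\end{thm}

Closed formulas of the kind obtained next are known; see \cite{PSS}.

\begin{prop}\label{prop:sym}
Let $Q$ be symmetric. All its growth rates are rational numbers. If $|I|\geq2$
and $\gamma\in\cF$ is primitive, then $T_\gamma$ is transcendental over
$\bQ(t)$.
\end{prop}

\begin{proof}
Restricting to the support of $\gamma$, we may assume that all $\gamma_i$ are
positive. (If the support is disconnected, $T_\gamma=1$.) Put $r=|I|$ and
$G_{ij}=\chi(e_i,e_j)$. By \eqref{eq:A},
\[
A(x)-A(x)|_{x_i\to v^{-2}x_i}
=v^{-G_{ii}}x_i\,A(v^{-2G_{i1}}x_1,\dots,v^{-2G_{ir}}x_r).
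\]
Divide by $A(x)$ and let $v\to1$, using \eqref{eq:MR} on each ray. We find that
\[
Y_i=\prod_{\beta\text{ primitive}}T_\beta(x^\beta)^{-\beta_i}
\]
satisfies the system in Theorem \ref{thm:lag}.

Put $p_i=-\chi(\gamma,e_i)$ and $F=(\delta_{ij}p_j+G_{ij}\gamma_j)$. The rows of
$F$ sum to zero, and its off-diagonal entries are $-a_{ij}\gamma_j$. So
$\det F=0$, while the principal minor $F^{(1)}$ obtained by omitting the index
$1$ is positive, by the matrix-tree theorem. Differentiate the formula of
Theorem \ref{thm:lag} with respect to $\mu_1$ at $\mu=0$, for $d=n\gamma$. The
result is
\begin{equation}\label{eq:sym}
[t^n]\,\frac{tT_\gamma'}{T_\gamma}
=\frac{F^{(1)}}{\gamma_1\prod_i\gamma_i}
\prod_{i=1}^r\binom{n(p_i+\gamma_i)-1}{n\gamma_i-1}.
\end{equation}
By Stirling's formula, the exponential growth rate of the absolute value of
this sequence is rational. By \eqref{eq:T} the sequence equals
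$\sum_{k\mid n}\pm k^2\Omega(k\gamma)$. So its growth rate equals
\eqref{eq:R} whenever the latter exceeds $1$. Otherwise \eqref{eq:R} is $0$ or
$1$.

If $\gamma\in\cF$, all $p_i$ are positive, and \eqref{eq:sym} is asymptotic to
$K(\pi n)^{-r/2}R^n$ with positive algebraic numbers $K$ and $R$. On the other
hand, suppose that the coefficients of a series algebraic over $\bQ(t)$ are
asymptotic to $Cn^sR^n$. Then $s$ is not a negative integer, and
$C\,\Gamma(s+1)$ is algebraic \cite[Theorem D]{F}. The first condition excludes
even $r$. For odd $r\geq3$, the second would make $\pi^{(1-r)/2}$ algebraic.
Thus $tT_\gamma'/T_\gamma$ is transcendental, and so is $T_\gamma$.
\end{proof}

\subsection{Classification}
We can now answer Problem \ref{prob:alg}.

\begin{thm}\label{thm:class}
Let $Q$ be a connected quiver with at least three vertices.

(i) If $Q$ is Dynkin or extended Dynkin, every $T_{\theta,\gamma}$ is a rational
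function, and every growth rate \eqref{eq:R} is zero.

(ii) If $Q$ is wild and symmetric, some $T_{\theta,\gamma}$ is transcendental,
and every growth rate is rational.

(iii) If $Q$ is wild and not symmetric, there is a vector $\gamma$ for which
uncountably many different series $T_{\theta,\gamma}$ are differentially
transcendental and have a transcendental growth rate.
\end{thm}

\begin{proof}
In case (i), the dimension vector of a stable representation is a Schur root.
So it is a real root or the minimal imaginary root, and in both cases it is
primitive. Hence $\Omega_\theta(n\gamma)=0$ for $n\geq2$. Part (ii) is
Proposition \ref{prop:sym}, and part (iii) follows from
Theorem \ref{thm:wild}.
\end{proof}

\section{Cluster scattering diagrams}

\subsection{Cluster scattering diagrams}
Let $Q$ be a quiver without loops or $2$-cycles. Its cluster scattering diagram
\cite[Theorems 1.12 and 1.13]{GHKK} gives a positive scattering diagram
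$c^\cl$ in the sense of Definition \ref{def:sd}. We denote its wall functions
and growth rates by $T^\cl_{\theta,\gamma}$ and $R^\cl_{\theta,\gamma}$. We use
the following properties.

(d) We have $c^\cl_\theta(e_i)=1$ everywhere. If $d$ is not a basis vector and
$\theta_d\neq0$, then $c^\cl_\theta(d)=0$ for $\theta$ near $-\theta_d$.

(e) If $d$ is supported on a full subquiver, $c^\cl_\theta(d)$ equals the
exponent for that subquiver and the restricted stability.

(f) A mutation of $Q$ moves the walls by a piecewise integral linear bijection
and preserves their wall functions, regarded as series in one variable
\cite[Theorem 1.24]{GHKK}.

\begin{prop}[Exponential bound]\label{prop:bound2}
If $\theta_\gamma\neq0$, then $R^\cl_{\theta,\gamma}<\infty$ for every generic
$\theta$.
\end{prop}

This is also proved in Appendix \ref{sec:app}.

\begin{lem}\label{lem:dense}
At a joint, let $\alpha,\beta\in\Lambda^+$ be primitive vectors with
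$c_-(\alpha)>0$, $c_-(\beta)>0$ and $m=|\{\alpha,\beta\}|\geq3$. Then
$c_+(i\alpha+j\beta)>0$ for all $i,j\geq1$ with $i^2+j^2<mij$.
\end{lem}

\begin{proof}
We may assume that $\{\alpha,\beta\}=m$. By Lemma \ref{lem:sort} it suffices to
consider $w_\alpha^\nu w_\beta^\nu$. On the sublattice
$\bZ\alpha+\bZ\beta$ this is the word of Theorem \ref{thm:known}(ii). By
\eqref{eq:ham}, each letter of the sublattice is a positive rational power of
the corresponding letter of $\Lambda$. So the same exponents are nonzero in
both lattices.
\end{proof}

\subsection{Infinite mutation type}

\begin{thm}\label{thm:cluster}
Let $Q$ be a connected quiver of infinite mutation type. Then uncountably many
different wall functions $T^\cl_{\theta,\gamma}$ are differentially
transcendental and have a transcendental growth rate.
\end{thm}

\begin{proof}
The quiver has at least three vertices. There are only finitely many quivers on
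$I$ with all $a_{ij}\leq2$, so some quiver in the mutation class has
$m=a_{12}\geq3$ after relabelling. It is connected, so a third vertex, say $3$,
is adjacent to $1$ or $2$. By (e) and (f) we may assume that $Q$ is the full
subquiver on these three vertices. We shall find an open set covered by two
dense families of walls.

Let $L=\bR e_1+\bR e_2$ and
\[
K=\{\,ie_1+je_2\mid i,j\in\bR_{>0},\ i^2+j^2<mij\,\}.
\]
For any stability $\theta$, define $u(\theta)\in L$ by
$\theta|_L=\theta_{u(\theta)}|_L$. Then $\theta$ vanishes on $u(\theta)$, and
$U_1=\{\theta\mid u(\theta)\in K\}$ is open. By (e) and
Lemma \ref{lem:dense} for the subquiver on $\{1,2\}$, every integral
$\alpha\in K$ satisfies $c^\cl_\theta(\alpha)>0$ on
$U_1\cap\alpha^\perp_\reg$.

The form $\{\cdot,e_3\}$ is nonzero on $L$. So there is a primitive
$\alpha_0\in K$ with $m'=|\{\alpha_0,e_3\}|\geq3$. Let $\theta^0\in U_1$ be the
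joint defined by $u(\theta^0)=\alpha_0$ and $\theta^0(e_3)=0$. Put
\begin{gather*}
K'=\{\,i\alpha_0+je_3\mid i,j\in\bR_{>0},\ i^2+j^2<m'ij\,\},\\
U_2=\{\,s\theta^0+\theta_{u'}\mid s>0,\ u'\in K'\,\}.
\end{gather*}
The forms $\theta^0$, $\theta_{\alpha_0}$, $\theta_{e_3}$ are a rational basis
of the space of stabilities. So $U_2$ is open, $u'=u'(\theta)$ is a rational
linear function of $\theta$, and $\theta$ vanishes on $u'(\theta)$.

Let $\alpha'\in K'$ be primitive. Lemma \ref{lem:dense} gives
$c_+(\alpha')>0$ at $\theta^0$. The line $\theta^0+\tau\theta_{\alpha'}$ is a
flow line, since its points with irrational $\tau$ are generic. By
Lemma \ref{lem:flow}, $c^\cl_\theta(\alpha')>0$ on
$U_2\cap(\alpha')^\perp_\reg$.

The point $\theta^0$ lies in the closure of $U_2$, and
$\{\alpha_0,u'\}\neq0$ for $u'\in K'$. Hence the open set
\[
U=\{\,\theta\in U_1\cap U_2\mid\{u(\theta),u'(\theta)\}\neq0\,\}
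\]
is nonempty. Every rational $\theta\in U$ is a joint. The primitive vectors
$\alpha(\theta)$ and $\alpha'(\theta)$ on the rays of $u(\theta)$ and
$u'(\theta)$ both have $c_->0$ there.

As $\theta$ runs over the rational points of a small closed ball in $U$, the
length of $\alpha(\theta)$ is unbounded. So we can choose a rational
$\theta^1\in U$ with $|\{\alpha(\theta^1),\alpha'(\theta^1)\}|\geq3$. Let
$\gamma$ be the primitive vector on the ray of
$\alpha(\theta^1)+\alpha'(\theta^1)$. Then $\theta_\gamma$ is nonzero on
$\ker\theta^1$, and $\theta(\tau)=\theta^1+\tau\theta_\gamma$ is a flow line.

By Lemma \ref{lem:dense}, $c_+(n\gamma)>0$ at $\theta^1$ for infinitely many
$n$. Lemma \ref{lem:flow} and Proposition \ref{prop:bound2} then give
$1\leq R^\cl_{\theta(\tau),\gamma}<\infty$ at the generic points with
$\tau>0$. For small $\tau>0$, the point $\theta(\tau)$ lies in $U$, and by
continuity $\gamma$ lies strictly between $u(\theta(\tau))$ and
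$u'(\theta(\tau))$. So every small rational $\tau>0$ gives a two-sided joint,
and Theorem \ref{thm:crit} applies.
\end{proof}

\begin{rem}
The quiver with potential of $\bC^3/\bZ_3$, or local $\mathbb{P}^2$, is the
oriented triangle with triple arrows. It has infinite mutation type. By
\cite[Theorem 1]{BDLP}, its attractor invariants vanish except at the basis
vectors and at the multiples of $(1,1,1)$, which lie in the kernel of
$\{\cdot,\cdot\}$. Its DT series on all other rays are therefore the cluster
wall functions \cite{AB}, and Theorem \ref{thm:cluster} applies to them.
\end{rem}

\subsection{Related works}\label{subsec:rel}
We list the earlier results closest to Problem \ref{prob:alg}, roughly in order
of appearance.

1 \cite{KS1,R2}. The diagonal series of the Kronecker quivers was conjectured
and proved to be algebraic. Reineke also related the series \eqref{eq:T} to the
Euler characteristics of stable moduli spaces by a functional equation.

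2 \cite{GP,GHKK,GL}. These works established the density and the positivity of
rank two scattering diagrams. They are our main input
(Theorem \ref{thm:known}).

3 \cite{DM,KS2,AB}. DT invariants are reconstructed from attractor invariants
by following flow lines. The binding of halos used in
Proposition \ref{prop:jump} is the mechanism studied by Denef and Moore.

4 \cite{GLMMN,CS,M}. Exponential growth of BPS indices was found in field
theory, and the algebraicity of the series and of the growth rates was
proposed. Mainiero argues for it in theories of class $S$ by means of spectral
networks. We do not claim that the stabilities found here lie on a Coulomb
branch.

5 \cite{KS3}. Kontsevich and Soibelman developed analytic stability data, and
briefly discussed algebraic stability data as a source of algebraic series in
DT theory.

6 \cite{T,O,X}. These preprints treat rank two. They concern the algebraicity
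of the wall functions, Douglas' conjecture on the growth rates of Kronecker
moduli, and the conjecture of C\'ordova and Shao. Theorem \ref{thm:class} shows
that neither algebraicity property extends to any other connected wild acyclic
quiver.

Three questions are not settled here. We do not treat nonsymmetric quivers on
two vertices with loops or oriented cycles. We do not prove the converse of
Theorem \ref{thm:cluster}. Finally, we do not know whether any generic
stability belongs to the countable exceptional set in
Theorem \ref{thm:wild}(ii).

\appendix
\section{The exponential bounds}\label{sec:app}

We prove Propositions \ref{prop:bound} and \ref{prop:bound2} in two steps.

\subsection{Step 1. Quiver moduli}
Let $d=n\gamma$ with $\Omega_\theta(d)\neq0$, and put $D=1-\chi(d,d)$. All
factors in \eqref{eq:MR} have nonnegative coefficients. By (b), $b_k(d)$ is
therefore at most the coefficient of $v^{k-1}x^d$ in $A$. Moreover $b_k(d)=0$
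for $k<-D$. It follows from \eqref{eq:A} that $\Omega_\theta(d)$ is at most the
number of tuples of partitions $(\lambda^i)_{i\in I}$ of total size at most
$D$, where $\lambda^i$ has at most $d_i$ parts.

Consider the partitions of size at most $D$ with at most $p$ parts, where
$p\geq1$. Adding $(p-1,\dots,1,0)$ and permuting the entries gives $p!$
distinct tuples of nonnegative integers for each partition. So their number is
at most
\[
\frac1{p!}\binom{D+p(p+1)/2}{p}\leq\frac{(D+p^2)^p}{(p!)^2}
\leq\Bigl(e^2\Bigl(1+\frac D{p^2}\Bigr)\Bigr)^p .
\]
For $p=n\gamma_i$ the ratio $D/p^2$ is bounded independently of $n$. Hence
$\Omega_\theta(n\gamma)\leq C^n$ with $C$ depending only on $Q$ and $\gamma$.
This proves Proposition \ref{prop:bound}.

\subsection{Step 2. Comparison of the two diagrams}
Let $Q$ have no loops or $2$-cycles, and let $c$ be the diagram of
Proposition \ref{prop:quiver}. We show by induction on $|d|$ that
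\begin{equation}\label{eq:dom}
c^\cl_\theta(d)\leq c_\theta(d)\qquad\text{whenever }\theta_d\neq0 .
\end{equation}
By local constancy we may take $\theta$ generic. Follow the flow line through
$\theta$ from $\tau=-\infty$. Initially \eqref{eq:dom} holds by (d), since
$c_\theta(e_i)=1$.

At a joint, the letters of degree $|d|$ are central modulo higher degrees. So
$\nu(c_+(d)-c_-(d))$ is the exponent of $d$ in the ordered form of the subword
consisting of the incoming letters of degree less than $|d|$. The same holds
for $c^\cl$. Every $e\in\Lambda^+$ has $\theta_e\neq0$, because the form is
nondegenerate on $\Lambda$. By induction, the subword for $c^\cl$ is obtained
from the one for $c$ by deleting letters. By Lemma \ref{lem:sort}, the
increment of $c^\cl(d)$ is at most that of $c(d)$. This proves
\eqref{eq:dom}.

Proposition \ref{prop:bound2} follows from \eqref{eq:dom},
\eqref{eq:cOmega} and Step 1.

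\begin{thebibliography}{GLMMN}

\bibitem[AB]{AB} H.~Arg\"uz and P.~Bousseau,
\emph{The flow tree formula for Donaldson--Thomas invariants of quivers with
potentials}, Compos. Math. \textbf{158} (2022).

\bibitem[BDLP]{BDLP} P.~Bousseau, P.~Descombes, B.~Le Floch and B.~Pioline,
\emph{BPS dendroscopy on local $\mathbb{P}^2$},
Comm. Math. Phys. \textbf{405} (2024).

\bibitem[B]{B} T.~Bridgeland,
\emph{Scattering diagrams, Hall algebras and stability conditions},
Algebr. Geom. \textbf{4} (2017).

\bibitem[CS]{CS} C.~C\'ordova and S.-H.~Shao,
\emph{Asymptotics of ground state degeneracies in quiver quantum mechanics},
Commun. Number Theory Phys. \textbf{10} (2016).

\bibitem[DM]{DM} F.~Denef and G.~W.~Moore,
\emph{Split states, entropy enigmas, holes and halos},
J. High Energy Phys. (2011), no.~11.

\bibitem[F]{F} P.~Flajolet,
\emph{Analytic models and ambiguity of context-free languages},
Theoret. Comput. Sci. \textbf{49} (1987).

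\bibitem[FR]{FR} H.~Franzen and M.~Reineke,
\emph{Semistable Chow--Hall algebras of quivers and quantized
Donaldson--Thomas invariants}, Algebra Number Theory \textbf{12} (2018).

\bibitem[GLMMN]{GLMMN} D.~Galakhov, P.~Longhi, T.~Mainiero, G.~W.~Moore and
A.~Neitzke, \emph{Wild wall crossing and BPS giants},
J. High Energy Phys. (2013), no.~11.

\bibitem[GL]{GL} T.~Gr\"afnitz and P.~Luo,
\emph{Scattering diagrams: polynomiality and the dense region},
arXiv:2312.13990.

\bibitem[GHKK]{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich,
\emph{Canonical bases for cluster algebras},
J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[GP]{GP} M.~Gross and R.~Pandharipande,
\emph{Quivers, curves, and the tropical vertex},
Port. Math. \textbf{67} (2010).

\bibitem[H]{H} A.~Hurwitz,
\emph{Sur le d\'eveloppement des fonctions satisfaisant \`a une \'equation
diff\'erentielle alg\'ebrique}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{6}
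(1889).

\bibitem[Kac]{Kac} V.~G.~Kac,
\emph{Infinite root systems, representations of graphs and invariant theory},
Invent. Math. \textbf{56} (1980).

\bibitem[Ki]{Ki} F.~C.~Kirwan,
\emph{Cohomology of quotients in symplectic and algebraic geometry},
Princeton University Press, 1984.

\bibitem[KS1]{KS1} M.~Kontsevich and Y.~Soibelman,
\emph{Stability structures, motivic Donaldson--Thomas invariants and cluster
transformations}, arXiv:0811.2435.

\bibitem[KS2]{KS2} M.~Kontsevich and Y.~Soibelman,
\emph{Wall-crossing structures in Donaldson--Thomas invariants, integrable
systems and mirror symmetry}, arXiv:1303.3253.

\bibitem[KS3]{KS3} M.~Kontsevich and Y.~Soibelman,
\emph{Analyticity and resurgence in wall-crossing formulas},
arXiv:2005.10651.

\bibitem[KNT]{KNT} A.~Kuniba, T.~Nakanishi and Z.~Tsuboi,
\emph{The canonical solutions of the $Q$-systems and the
Kirillov--Reshetikhin conjecture}, Comm. Math. Phys. \textbf{227} (2002).

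\bibitem[M]{M} T.~Mainiero,
\emph{Algebraicity and asymptotics: an explosion of BPS indices from algebraic
generating series}, arXiv:1606.02693.

\bibitem[MR]{MR} S.~Meinhardt and M.~Reineke,
\emph{Donaldson--Thomas invariants versus intersection cohomology of quiver
moduli}, J. Reine Angew. Math. \textbf{754} (2019).

\bibitem[O]{O} S.~Okada,
\emph{On Douglas' conjecture for $m$-Kronecker quivers}, arXiv:2611.04862.

\bibitem[PSS]{PSS} M.~Panfil, M.~Sto\v si\'c and P.~Su{\l}kowski,
\emph{Donaldson--Thomas invariants, torus knots, and lattice paths},
Phys. Rev. D \textbf{98} (2018).

\bibitem[R1]{R1} M.~Reineke,
\emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver
moduli}, Invent. Math. \textbf{152} (2003).

\bibitem[R2]{R2} M.~Reineke,
\emph{Cohomology of quiver moduli, functional equations, and integrality of
Donaldson--Thomas type invariants}, Compos. Math. \textbf{147} (2011).

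\bibitem[S]{S} A.~Schofield,
\emph{General representations of quivers},
Proc. London Math. Soc. (3) \textbf{65} (1992).

\bibitem[T]{T} Tang,
\emph{Algebraicity of rank-two scattering wall functions},
preprint, October 2026, as cited in \cite{X}.

\bibitem[X]{X}
\emph{On C\'ordova--Shao algebraicity conjecture for $m$-Kronecker quivers and
coprime dimensions}, arXiv:2612.37252.

\end{thebibliography}

\end{document}
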